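# Exact Real-Time Correlators for Accelerating Liouville Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two dimensional string theory has backgrounds in which the Liouville wall accelerates. Their amplitudes have been computed on the sphere by continuing Euclidean correlators. We construct these backgrounds in real time, as positive states of the matrix model fermions at finite string coupling, with acceleration allowed in both the past and the future. For a timelike wall we find a closed formula for the correlator of any number of incoming and outgoing tachyons, and prove that it is the continuation of the exact Euclidean correlator. The partition function is a Fredholm determinant with values in $(0,1]$, so the singularity that the sphere amplitudes have at a critical coupling is absent at finite string coupling. For a wall that becomes spacelike, the outgoing correlators are regular and there is a last outgoing fermion. If the wall starts at rest, the arrival time of this fermion has Tracy–Widom fluctuations at weak coupling.

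## 1 Introduction

String theory in $1+1$ dimensions is dual to a system of free fermions. This makes it possible to ask, at finite string coupling, whether a time-dependent background is a consistent quantum state, and what becomes of its perturbative singularities. We answer these questions for accelerating Liouville walls.

### 1.1 The backgrounds and earlier work

Let $u=t-\phi$ and $v=t+\phi$ be null coordinates. The backgrounds have the tachyon potential

$$V=e^{2\phi}\left(\mu+\lambda_+e^{pu}+\lambda_-e^{-pv}\right),\qquad \mu>0,\quad\lambda_\pm\ge0,\quad 0<p<2, \tag{1.1}$$

with $g_s\sim1/\mu$. The wall $V=1$ is timelike for $p<1$. For $p>1$ and $\lambda_+>0$ it becomes spacelike at late times.

Balthazar, Chu and Kutasov [1] computed correlators on a Euclidean circle of radius $1/p$, summed over modes and Wick rotated. They obtained two families of sphere amplitudes: $n\to1$ scattering at $\lambda_-=0$, and production of $n$ particles. The second rests on a formula that they conjectured from low order cases. Their results have two singularities. For $p<1$ they diverge at

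$$\lambda_+\lambda_-=\mu^{2-p}(1-p)^{-p}(2-p)^{p-2}, \tag{1.2}$$

the critical point of the Euclidean model [2]. For $p>1$ and $\lambda_-=0$ they diverge at the largest value of $v$ on the wall,

$$e^{pv_{\max}}=\frac{(p-1)^{p-1}}{p^p\lambda_+\mu^{p-1}}. \tag{1.3}$$

A real-time derivation of the amplitudes, their unitarity, and the meaning of both singularities were left open in [1].

The Euclidean theory is a Toda tau function [3]. Its deformed fermion wavefunctions and Fermi surfaces were found in [4], and the temperature $p/2\pi$ was discussed in [5]. The genus expansion of such tau functions is studied in [6], and instanton corrections in [7]. Exact states for the special values $p=1$ and $p=2$ were considered in [8, 9]. Since [1], the spacelike wall has been analyzed in semiclassical collective field theory, where it produces a spacelike singularity [10], and in the Thomas–Fermi approximation with an infrared regulator [11]. The intersection-theoretic formulas of [12] concern the static background. To our knowledge, no positive real-time state reproducing the Euclidean correlators was known for general $p$ and $\lambda_\pm$.

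### 1.2 Results

We use the fermion theory with a hard wall at the top of the potential barrier [13]. This is the unitary completion whose reflection factor appears in [1] and [3]. We prove the following.

1. For all parameters in (1.1) there is an explicit positive state of the fermions, (3.8).
2. For $p<1$, its correlators with any number $n$ of incoming and $n'$ of outgoing tachyons are given by (3.12). They equal the Wick rotated Euclidean correlators exactly in $\mu$, (4.6). If $nn'=0$, the Euclidean mode sums converge. If $nn'\neq0$, they contain a divergent series that is independent of $\lambda_\pm$, and the equality holds with this series summed by (2.5).
3. For all $0<p<2$ the normalized partition function is entire in $\lambda_+\lambda_-$, and lies in $(0,1]$ for $\lambda_\pm\ge0$. For $p<1$ all correlators are analytic in $\lambda_\pm\geq0$, including at and beyond (1.2).
4. For $1<p<2$ and $\lambda_+>0$, the outgoing fermion propagator is analytic for all real $v,v'$, and only finitely many fermions leave after any given $v$. For $\lambda_-=0$ and $\mu\to\infty$, the last one leaves at $v_{\max}+(p-1)(2p^2\mu^2)^{-1/3}\xi$, where $\xi$ has the GUE Tracy–Widom distribution.

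We also prove the sphere formula conjectured in [1], by reducing it to a known theorem on permutations [14].

### 1.3 Strategy

At temperature $p/2\pi$, each of the two couplings acts by removing a subspace from the Fermi sea. We define the state by removing both subspaces with an orthogonal projection. Such projections are familiar from the Sonine spaces of de Branges, and we borrow the way they are computed there [15]. The Euclidean propagator is also a projection, although not an orthogonal one. The main step is to show that the two are governed by the same $2\times2$ operator matrix.

Section 2 fixes conventions in the static background. Section 3 constructs the state, and section 4 compares it with the Euclidean theory. Section 5 treats $p>1$, and section 6 discusses the results. Three appendices contain the estimates and the sphere limit.

## 2 The static background

Throughout we write

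$$z=e^{pu},\qquad \zeta=e^{pv},\qquad a=\lambda_+/p,\qquad b=\lambda_-/p .$$

The letter $u$ labels an incoming point, $v$ an outgoing point, and $x$ either one. A bar on a power series conjugates its coefficients.

### 2.1 Real time

The one-particle space is $L^2(\mathbb R)$. Incoming and outgoing wavefunctions are related by the unitary sine transform

$$(Sf)(v)=\sqrt{\tfrac2\pi}\int du\;e^{(u-v)/2}\sin(e^{u-v})\,f(u). \tag{2.1}$$

A fermion of energy $-\varepsilon$ has wavefunction $e^{i\varepsilon u}$, which $S$ maps to $R(\varepsilon)e^{i\varepsilon v}$, with

$$R(\varepsilon)=\sqrt{\tfrac2\pi}\;\Gamma\!\left(\tfrac12+i\varepsilon\right)\sin\!\left[\tfrac\pi2\left(\tfrac12+i\varepsilon\right)\right]. \tag{2.2}$$

This function is analytic in the lower half plane and obeys $R(\varepsilon)\overline{R(\bar\varepsilon)}=1$. We will need its values at the Matsubara frequencies,

$$g_k=R\big(\mu-ip(k+\tfrac12)\big),\qquad k=0,1,2,\dots \tag{2.3}$$

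Any operator $0\le C\le1$ defines a positive state of the fermion field, with $\langle\psi^\dagger(x')\psi(x)\rangle=C(x,x')$ and higher correlators given by Wick's theorem. The thermal state at temperature $p/2\pi$ has

$$C=n_F=\big(1+e^{-2\pi\nu}\big)^{-1},\qquad \nu=(\varepsilon-\mu)/p .$$

We always place outgoing fields to the left of incoming ones. The contraction of $\psi(x)$ with $\psi^\dagger(x')$ is the kernel of $C$ if $\psi^\dagger$ is on the left, and of $C-1$ otherwise. In the thermal state we write it as $\frac{ip}{2\pi}e^{i\mu(x-x')}K_0(x,x')$. Then

$$K_0(u,u')=\frac{\sqrt{zz'}}{z-z'\pm i0},\qquad K_0(v,v')=\frac{\sqrt{\zeta\zeta'}}{\zeta-\zeta'\pm i0}, \tag{2.4}$$

with the upper sign for $n_F$ and the lower for $n_F-1$. Applying (2.1) to one argument gives $K_0(v,u)=-\mathcal R_+(\zeta/z)$ and $K_0(u,v)=\overline{\mathcal R_-(\zeta/z)}$, where

$$\mathcal R_\pm(X)=\sqrt{\tfrac2\pi}\int_0^\infty dy\;y^{i\mu-\frac12}\sin y\;\frac{(Xy^p)^{1/2}}{1-Xy^p\pm i0}. \tag{2.5}$$

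Expanding the denominator and integrating term by term, with Abel regularization, turns both functions into the divergent series $\sum_kg_kX^{k+1/2}$. Thus (2.5) is a prescription for summing this series, with the side of the pole fixed by operator ordering.

The tachyon current is the density with its thermal value subtracted, $\rho(x)=\psi^\dagger\psi(x)-\langle\psi^\dagger\psi\rangle_{\rm thermal}$.

### 2.2 The Euclidean generating function

On a circle of radius $1/p$ the fermion modes are $z^r$, $r\in\mathbb Z+\frac12$, and $Sz^r=R(\mu-ipr)\zeta^r$. Thus $S$ multiplies $z^{k+1/2}$ by $g_k$, and $S^{-1}$ multiplies $\zeta^{-k-1/2}$ by $\bar g_k$. Let $H_\pm$ be spanned by the modes with $\pm r>0$, and let $P_-$ project on $H_-$. The vacuum $|0\rangle$ fills $H_-$.

The generating function of [3], which defines the Euclidean theory at finite $\mu$, is

$$Z(t,\bar t)=\langle0|\,e^{\sum_{m>0}\bar t_m\alpha_m}\;\hat S\;e^{\sum_{m>0}t_m\alpha_{-m}}|0\rangle . \tag{2.6}$$

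Here $\alpha_{-m}$ is the bilinear that shifts $r$ to $r+m$, and $\hat S$ is the second quantization of $S$ that fixes $|0\rangle$. Connected correlators are obtained by acting on $\log Z$ with

$$T_{mp}=-\frac{i}{mp}\frac{\partial}{\partial t_m},\qquad T_{-mp}=-\frac{i}{mp}\frac{\partial}{\partial\bar t_m}. \tag{2.7}$$

The sphere correlators of [1] are $2\pi$ times the leading terms of these at large $\mu$. The background (1.1) is $t_1=ia$, $\bar t_1=ib$, with all other couplings zero. The Wick rotated operators of [1], without their constant modes, are

$$\mathcal T^+(u)=\frac p{2\pi}\sum_{m>0}z^{-m}T_{mp},\qquad \mathcal T^-(v)=\frac p{2\pi}\sum_{m>0}\zeta^{m}T_{-mp}. \tag{2.8}$$

## 3 The time-dependent state

### 3.1 One coupling

Multiplication by $e^{iaz}$ moves the incoming Fermi level to $\mu+\lambda_+e^{pu}$. Multiplication by $e^{-ib/\zeta}$ moves the outgoing one to $\mu+\lambda_-e^{-pv}$. For $s,q>0$ define

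$$\varphi_s(u)=\sqrt{\tfrac p{2\pi}}\,e^{i\mu u}z^{1/2}e^{isz},\qquad \chi_q(v)=\sqrt{\tfrac p{2\pi}}\,e^{i\mu v}\zeta^{-1/2}e^{-iq/\zeta}. \tag{3.1}$$

Integrating over $s$ or $q$ and comparing with (2.4) gives

$$e^{iaz}n_Fe^{-iaz}=\int_a^\infty ds\,|\varphi_s\rangle\langle\varphi_s|,\qquad e^{-ib/\zeta}n_Fe^{ib/\zeta}=\int_b^\infty dq\,|\chi_q\rangle\langle\chi_q|. \tag{3.2}$$

So $\lambda_+$ removes the modes with $s<a$ from the thermal sea, and $\lambda_-$ removes those with $q<b$.

The unitary Fourier transform of $\varphi_s$ is

$$\hat\varphi_s(\varepsilon)=\frac{\Gamma(\frac12-i\nu)\,(-is)^{-\frac12+i\nu}}{2\pi\sqrt p}=\sqrt{\frac{n_F}{2\pi p}}\;e^{i\pi/4-i\arg\Gamma(\frac12+i\nu)}\,s^{-\frac12+i\nu}. \tag{3.3}$$

Since $\chi_q(v)=\overline{\varphi_q(-v)}$, the transform $\hat\chi_q$ is the complex conjugate of $\hat\varphi_q$. Apart from the factor $n_F^{1/2}$, (3.3) is the Mellin kernel times a phase. Therefore

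$$U_+f=\int_0^\infty ds\,f(s)\,n_F^{-1/2}\varphi_s,\qquad U_-f=\int_0^\infty dq\,f(q)\,n_F^{-1/2}S^{-1}\chi_q \tag{3.4}$$

define unitary maps from $L^2(0,\infty)$ onto the one-particle space.

### 3.2 Two couplings

By (3.3), the unitary operator $U_-^\dagger U_+$ has kernel $iW(qs)$, where

$$W(X)=\int\frac{d\nu}{2\pi}\,\frac{\Gamma(\frac12-i\nu)}{\Gamma(\frac12+i\nu)}\,R(\mu+p\nu)\,X^{-\frac12+i\nu}=\sum_{k\ge0}\frac{g_k\,(-X)^k}{(k!)^2}. \tag{3.5}$$

Appendix A proves the second equality, and shows that $W$ is entire, for $p<2$.

Let $\mathsf W:L^2(0,a)\to L^2(0,b)$ be the operator with kernel $W(qs)$. It is Hilbert–Schmidt, and it is a contraction because it is a truncation of a unitary operator. In fact

$$\|\mathsf W\|<1. \tag{3.6}$$

Otherwise, by compactness, some $f\ne0$ supported in $(0,a)$ would have $U_-^\dagger U_+f$ supported in $(0,b)$. But $\int_0^aW(qs)f(s)\,ds$ is entire in $q$. It would vanish identically, contradicting unitarity.

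Define $\mathsf V(f_+,f_-)=U_+f_++U_-f_-$ on $L^2(0,a)\oplus L^2(0,b)$. Its Gram operator

$$\mathcal G=\mathsf V^\dagger\mathsf V=\begin{pmatrix}1&-i\mathsf W^\dagger\\ i\mathsf W&1\end{pmatrix} \tag{3.7}$$

is invertible by (3.6). The state is

$$C=n_F^{1/2}\,\Pi\,n_F^{1/2},\qquad \Pi=1-\mathsf V\,\mathcal G^{-1}\mathsf V^\dagger . \tag{3.8}$$

Here $\Pi$ is the orthogonal projection on the vectors orthogonal to both removed subspaces. Hence $0\le C\le n_F\le1$, and the state is positive for all $\lambda_\pm\ge0$. If one coupling vanishes, it reduces to (3.2). The fermions evolve with the undeformed unitary $S$.

### 3.3 Correlators for $p<1$

For $p<1$, appendix A gives

$$(S\varphi_s)(v)=\sqrt{\tfrac p{2\pi}}\,e^{i\mu v}\zeta^{1/2}A(s\zeta),\qquad A(X)=\sum_{k\ge0}\frac{g_k\,(iX)^k}{k!}, \tag{3.9}$$

with $A$ entire. The map $f(x)\mapsto\overline{f(-x)}$ exchanges $\varphi$ with $\chi$ and $S$ with $S^{-1}$, so it determines $S^{-1}\chi_q$ as well. The kernel of $n_F^{1/2}\mathsf V$ is therefore $\sqrt{p/2\pi}\,e^{i\mu x}(e_+,e_-)$, with

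$$\begin{aligned}e_+(u;s)&=z^{1/2}e^{isz}, & e_-(u;q)&=z^{-1/2}\bar A(q/z),\\ e_+(v;s)&=\zeta^{1/2}A(s\zeta), & e_-(v;q)&=\zeta^{-1/2}e^{-iq/\zeta}.\end{aligned} \tag{3.10}$$

By (3.8), the contraction in the state $C$ is $\frac{ip}{2\pi}e^{i\mu(x-x')}K(x,x')$, where

$$K=K_0+i\Delta,\qquad \Delta(x,x')=\sum_{i,j=\pm}\iint ds\,ds'\;e_i(x;s)\,\mathcal G^{-1}_{ij}(s,s')\,\bar e_j(x';s'). \tag{3.11}$$

Each integral runs over $(0,a)$ for the index $+$, and over $(0,b)$ for the index $-$. The function $\Delta$ is smooth, so $\rho$ is well defined and $\langle\rho(x)\rangle=-\frac p{2\pi}\Delta(x,x)$. For $N\ge2$ points, incoming or outgoing, Wick's theorem gives the connected correlator

$$\big\langle\rho(x_1)\cdots\rho(x_N)\big\rangle_c=-\Big(\frac p{2\pi i}\Big)^N\sum_{\sigma}\prod_{j=1}^NK(x_j,x_{\sigma(j)}), \tag{3.12}$$

where $\sigma$ runs over the $N$-cycles.

For example, at $\lambda_-=0$ all production amplitudes are built from

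$$K(v,v')=\sqrt{\zeta\zeta'}\left[\frac1{\zeta-\zeta'}+i\int_0^ads\,A(s\zeta)\bar A(s\zeta')\right],\qquad \langle\rho(v)\rangle=-\frac p{2\pi}\int_0^{a\zeta}|A(X)|^2dX .$$

## 4 Comparison with the Euclidean theory

We first treat (2.6) as a formal power series in $a$ and $b$. At each order only finitely many modes are excited, so the manipulations are algebraic. We use $S$ to identify incoming and outgoing modes.

### 4.1 The Euclidean propagator

Read the functions (3.10) as series in the modes. Then $e_\pm\in H_\pm$, and the two rows of (3.10) are related by $S$. Let $(f,h)$ be the constant term of the product $fh$, and define

$$E_\pm f=\int ds\,f(s)\,e_\pm(\cdot\,;s),\qquad (E_\pm^*h)(s)=\big(\bar e_\pm(\cdot\,;s),h\big).$$

The map $E^*_\pm$ is the same in the incoming and outgoing descriptions, and it vanishes on $H_\pm$. Multiplying out the series gives

$$E_\pm^*E_\pm=0,\qquad E_-^*E_+=\mathsf W,\qquad E_+^*E_-=\mathsf W^\dagger. \tag{4.1}$$

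For instance, $(\bar e_-,e_+)=\sum_kg_k(iq)^k(is)^k/(k!)^2=W(qs)$. The Euclidean pairing thus produces the same operator as the real-time scalar product.

The ket $\hat Se^{ia\alpha_{-1}}|0\rangle$ fills the subspace $L_+=e^{iaz}H_-$. The bra $\langle0|e^{ib\alpha_1}$ is annihilated by the creation operators of $L_-=e^{-ib/\zeta}H_+$. Both have unit overlap with the vacuum.

To describe $L_+$, note that $[z,P_-]=z^{1/2}(z^{1/2},\cdot\,)$. Conjugating by $e^{isz}$ and integrating over $s$ gives $e^{iaz}P_-e^{-iaz}=P_-+iE_+E_+^*$. The same argument applies to $L_-$, and so

$$L_+=\{h+iE_+E_+^*h:\ h\in H_-\},\qquad L_-=\{h-iE_-E_-^*h:\ h\in H_+\}. \tag{4.2}$$

The overlap of the bra and the ket is the determinant of the projection of $L_+$ to $H_-$ along $L_-$. By (4.1) and (4.2), it is

$$Z=\det\big(1-E_-E_-^*E_+E_+^*\big)=\det\big(1-\mathsf W^\dagger\mathsf W\big). \tag{4.3}$$

Next consider the normalized correlator of $\psi^\dagger(f)\psi$. For $f\in L_-$ it vanishes, since $\psi^\dagger(f)$ kills the bra. For $f\in L_+$ it equals the anticommutator, since $\psi^\dagger(f)$ kills the ket. The propagator is therefore the projection $\mathcal P$ on $L_+$ along $L_-$. We claim that

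$$\mathcal P=P_-+iE\,\mathcal G^{-1}E^*,\qquad E=(E_+,E_-), \tag{4.4}$$

with $\mathcal G$ the real-time Gram operator (3.7). There are two cases to check.

- Let $f=h+iE_+c\in L_+$, with $c=E_+^*h$. Then $E^*f=(c,\,i\mathsf Wc)=\mathcal G(c,0)$. The right side of (4.4) maps $f$ to $h+iE_+c=f$.
- Let $f=h-iE_-c\in L_-$, with $c=E_-^*h$. Then $E^*f=(-i\mathsf W^\dagger c,\,c)=\mathcal G(0,c)$. The right side maps $f$ to $-iE_-c+iE_-c=0$.

This proves (4.4).

### 4.2 Wick rotation

The kernel of the second term in (4.4) is exactly $i\Delta$ of (3.11). Between two points of the same kind, the kernels of $P_-$ and $P_--1$ are geometric series that sum to (2.4). Between points of different kinds, the two contractions that occur are

$$(P_--1)(v,u)=-\sum_kg_k(\zeta/z)^{k+\frac12},\qquad P_-(u,v)=\sum_k\bar g_k(\zeta/z)^{k+\frac12}. \tag{4.5}$$

These are the expansions of $K_0(v,u)$ and $K_0(u,v)$ found after (2.5). Hence every Euclidean contraction is the mode expansion of $K$.

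Wick's theorem also holds between the bra and ket of (2.6) [16]. It follows that (3.12) is the connected Euclidean correlator of the operators $\frac{ip}{2\pi}J$, where $J(v)=\sum_{m\in\mathbb Z}\alpha_m\zeta^m$ is inserted to the left of $\hat S$, and $J(u)=\sum_{m\in\mathbb Z}\alpha_mz^m$ to its right.

In $J(v)$, the modes with $m>0$ act as $\partial/\partial\bar t_m$. Those with $m\le0$ can be commuted onto the bra using $[\alpha_m,\alpha_{-m}]=m$. They leave the number $ib/\zeta$ and a free contraction with the other outgoing currents. The incoming currents are treated in the same way. Using (2.7) and (2.8), we obtain

$$\Big\langle\prod_{l=1}^{n'}\rho(v_l)\prod_{j=1}^n\rho(u_j)\Big\rangle_c=\Big\langle\prod_{l=1}^{n'}\big(-\partial_v\mathcal T^-(v_l)\big)\prod_{j=1}^n\partial_u\mathcal T^+(u_j)\Big\rangle_{\lambda_+,\lambda_-}+\ \text{free terms}. \tag{4.6}$$

The free terms occur only for a single point, or for two points of the same kind. They are

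$$-\frac{\lambda_+e^{pu}}{2\pi},\qquad-\frac{\lambda_-e^{-pv}}{2\pi},\qquad-\frac{p^2}{16\pi^2\sinh^2\frac p2(x-x')},$$

namely the two sources in (1.1) and the thermal propagator of a free boson.

It remains to pass from formal series to functions. Rescale $s$ and $q$ to the interval $(0,1)$. All kernels are then entire in $a$ and $b$, so by Fredholm theory $Z$ and $Z\Delta$ are entire too. For $p<1$, $Z\Delta$ is also holomorphic at all nonzero values of its arguments $z$ or $\zeta$, apart from overall square roots. The formal series therefore converge at small coupling. They continue analytically to all $a,b\ge0$, where $Z\neq0$ by (3.6).

If all points are outgoing, the left side of (4.6) minus the free terms is holomorphic for $0<|\zeta_1|<\dots<|\zeta_{n'}|$. Its Laurent coefficients are the Euclidean mode correlators, and only positive powers occur. A power series that converges on this region converges everywhere, so the mode sum converges for all $v_l$. The same holds if all points are incoming.

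In the mixed case, (3.12) shows that the only non-convergent ingredients are the two static series (4.5), and (4.6) holds with these summed by (2.5). This establishes result 2.

### 4.3 The critical coupling

The determinant (4.3) depends only on $ab$, and is entire for all $p<2$. By (3.6), the eigenvalues of the trace class operator $\mathsf W^\dagger\mathsf W$ lie in $[0,1)$. Therefore

$$0<Z\le1\qquad\text{for all }\lambda_\pm\ge0 . \tag{4.7}$$

For $p<1$, every correlator (3.12) is an entire function of $\lambda_\pm$ divided by a power of $Z$. None of them is singular at any positive coupling. This is result 3.

As a check on signs, (4.3) gives $\log Z=-\lambda_+\lambda_-|g_0|^2/p^2+\dots$, with $|g_0|^2\simeq\mu^p$ at large $\mu$. This agrees with $\langle T_pT_{-p}\rangle=-2\pi\mu^p/p^2$ in [1], so (4.7) covers the sign of $\lambda_+\lambda_-$ at which (1.2) occurs.

It was suggested in [1] that this divergence may signal a disappearance of time. At finite $g_s$ the state and its time evolution continue analytically through (1.2). The divergence arises only in the limit $\mu\to\infty$.

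## 5 $p>1$

The state (3.8) and the determinant (4.3) are unchanged for $1<p<2$, but the series (3.9) diverges. The state still has the Euclidean perturbation theory. Indeed, appendix A shows that $S\varphi_s$, smeared with a test function, is smooth at $s=0$ and has the Taylor series (3.9). The smeared fermion propagator therefore has the expansion (4.4) in $\lambda_\pm$.

### 5.1 Outgoing observables

To compute $S\varphi_s$, give $s$ a small positive imaginary part, apply (2.1), rotate the contour, and remove the regulator. The first equation in (3.9) then holds with

$$A(X)=\sqrt{\tfrac2\pi}\int_0^{e^{i\delta}\infty}dy\;y^{i\mu+\frac{p-1}2}\sin y\;e^{iXy^p},\qquad 0<\delta\le\frac\pi{2p}. \tag{5.1}$$

Take $\delta=\pi/2p$, so that the last factor is $e^{-X|y|^p}$. Since $p>1$, the function $A$ is holomorphic for ${\rm Re}\,X>0$. When ${\rm Re}\,X$ is bounded away from zero, rescaling $y$ gives

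$$|A(X)|\le c\,({\rm Re}\,X)^{-\frac{p+1}{2p}}. \tag{5.2}$$

Let $\lambda_+>0$. The range of $\Pi$ is orthogonal to $U_+L^2(0,a)$, so $\Pi'=U_+^\dagger\Pi U_+$ is an orthogonal projection in $L^2(a,\infty)$. In terms of it,

$$C(v,v')=\frac p{2\pi}e^{i\mu(v-v')}\sqrt{\zeta\zeta'}\int_a^\infty\! ds\int_a^\infty\! ds'\;A(s\zeta)\,\Pi'(s,s')\,\overline{A(s'\zeta')}. \tag{5.3}$$

By (5.2), $s\mapsto A(s\zeta)$ is a vector in $L^2(a,\infty)$ that depends holomorphically on $\zeta$ for ${\rm Re}\,\zeta>0$. Hence $C(v,v')$ is real analytic for all $v,v'$, including at $v_{\max}$ and at coincident points. Since $\Pi'\le1$,

$$C(v,v)\le\frac p{2\pi}\int_{a\zeta}^\infty|A(X)|^2dX=O(e^{-v})\qquad(v\to\infty). \tag{5.4}$$

This gives a precise meaning to the statement in [1] that future null infinity is shielded. For $p<1$ the outgoing propagator has the pole (2.4) of an infinitely deep sea, whose ripples are the tachyons. For $p>1$ the pole is absent and the outgoing fermions have finite density. The observables are then the correlators of the unsubtracted density, which at distinct points equal $\det C(v_i,v_j)$.

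### 5.2 The last fermion

By (5.4), $C$ is trace class on $L^2(v,\infty)$ for every $v$. The outgoing fermions therefore form a determinantal point process [17], with finitely many points to the future of any $v$. The supremum $v_{\rm last}$ of their positions has the exact distribution

$${\rm Prob}(v_{\rm last}\le v)=\det(1-C)\big|_{L^2(v,\infty)} . \tag{5.5}$$

By time reversal, there is likewise a first incoming fermion when $\lambda_->0$.

For $\lambda_-=0$ we have $\Pi'=1$. At large $\mu$ the saddle points of (5.1), at $X=a\zeta$, solve $y=\mu+\lambda_+e^{pv}y^p$. The two real roots are the two branches found in [1], and they merge at $v_{\max}$. Appendix C analyzes the merger and proves that

$$\lim_{\mu\to\infty}{\rm Prob}\left(v_{\rm last}\le v_{\max}+\frac{(p-1)\,\xi}{(2p^2\mu^2)^{1/3}}\right)=F_2(\xi), \tag{5.6}$$

where $F_2$ is the GUE Tracy–Widom distribution [18]. The divergence at $v_{\max}$ is thus replaced by an edge of width $\mu^{-2/3}$, of the kind familiar for trapped fermions [19]. This completes result 4.

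## 6 Summary and discussion

### 6.1 Summary

The Wick rotated correlators of an accelerating Liouville wall are real-time expectation values in the positive state (3.8). This extends the two families of sphere amplitudes in [1] to all $n$, $n'$ and $\lambda_\pm\geq0$ at finite string coupling, and shows that they come from a unitary theory. Neither of the two singularities of the sphere amplitudes is present in this state.

The identification also shows what these quantities measure. They are correlators in a deformed thermal state, and should be distinguished from transition amplitudes between zero temperature vacua.

### 6.2 The choice of radius

It was observed in [1] that the radius $1/p$ is simpler than $m_p/p$ with $m_p>1$. Our construction gives a reason. At temperature $T=p/(2\pi m_p)$, the derivative of $e^{iaz}n_Fe^{-iaz}$ at $a=0$ has the kernel

$$-T\,e^{i\mu(u-u')}\sqrt{zz'}\;\frac{\sinh\frac p2(u-u')}{\sinh\pi T(u-u')}.$$

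For $m_p=1$ this is negative and of rank one. For $m_p>1$ the last factor is unbounded, so it is not a positive definite function, and the operator has no definite sign. Only at radius $1/p$ does the deformation act purely by removing states from the sea.

### 6.3 Open problems

The bound (4.7) uses $|R|=1$ on the real axis. It is a statement about the unitary completion (2.2), and we make no claim about completions in which fermions leak through the barrier. We have not determined the large $\mu$ behavior of (4.3) beyond the critical coupling. The limit (5.6) is proved only for $\lambda_-=0$, although (5.5) holds in general. It would also be interesting to construct the state with both couplings at zero temperature.

## Appendix A. Mellin–Barnes integrals

By (3.3), the function $A$ in (3.9) is

$$A(X)=\int\frac{d\nu}{2\pi}\,\Gamma(\tfrac12-i\nu)\,R(\mu+p\nu)\,(-iX)^{-\frac12+i\nu}. \tag{A.1}$$

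This integral and (3.5) are defined as distributions in $\log X$. Pair them with a smooth test function of compact support. Its Fourier transform is entire and decays rapidly in horizontal strips, where the integrands grow at most polynomially. We may therefore shift the contour to $\nu=\tau-iN$, with $\tau$ real and $N$ a positive integer. The poles at $\nu=-i(k+\frac12)$ give the first $N$ terms of the series in (3.5) and (3.9).

To bound the remainder we use [20]

$$|\Gamma(w)|\le\sqrt{2\pi}\,|w|^{{\rm Re}\,w-\frac12}\,e^{-\frac\pi2|{\rm Im}\,w|+\frac1{6|w|}},\qquad {\rm Re}\,w\ge0 .$$

It implies $|R(\varepsilon-i\kappa)|\le3(1+\kappa+|\varepsilon|)^\kappa$ for real $\varepsilon$ and $\kappa\ge0$. Also

$$\big|\Gamma(\tfrac12\pm N\pm i\tau)\big|^2=\frac{\pi\,D_N^{\pm1}}{\cosh\pi\tau},\qquad D_N=\prod_{j=0}^{N-1}\big[(j+\tfrac12)^2+\tau^2\big]\ge\Big(\frac{N+|\tau|}{4e}\Big)^{2N}.$$

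The last inequality follows from $D_N\ge\tau^{2N}$ when $|\tau|\ge N$, and from $D_N\ge(N!/2^N)^2$ otherwise. On the shifted contour the integrands are therefore bounded by

$$X^{-1/2}(cX)^N(N+|\tau|)^{-(d-p)N},$$

with $d=2$ for $W$, $d=1$ for $A$, and $c$ independent of $N$ and $\tau$. For $p<d$, the integral over $\tau$ tends to zero as $N\to\infty$, locally uniformly in $X$. The bound on $R$ also gives $|g_k|\le c^{k+1}(k!)^p$, so the series are entire. This proves (3.5) and (3.9).

For $p\ge1$, keep $N$ finite and smear (A.1) in $v$. The remainder is then $O(s^{N-1/2})$ and can be differentiated under the integral. Since $N$ is arbitrary, the smeared function is smooth on $s\ge0$, with the Taylor series (3.9).

## Appendix B. The sphere amplitudes

Let $\lambda_-=0$ and $m=\sum_{j=1}^nm_j$. We show that, at leading order in $1/\mu$,

$$\Big\langle\prod_{j=1}^nT_{-m_jp}\Big\rangle=\frac{(-1)^{n-1}}p\,\lambda_+^m\;\partial_\mu^{\,n-3}\mu^{(p-1)m-1}\prod_{j=1}^n\binom{pm_j-1}{m_j}. \tag{B.1}$$

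Multiplied by $2\pi$, this is the formula conjectured in [1].

Expand (2.6) in Schur functions. The operator $\hat S$ acts on a Young diagram by the product, over the contents $c$ of its boxes, of

$$f(c)=\frac{R(\mu-ip(c+\frac12))}{R(\mu-ip(c-\frac12))}.$$

This product is the eigenvalue of $\prod_jf(\mathcal J_j)$, where $\mathcal J_j=\sum_{i<j}(i\,j)$ are the Jucys–Murphy elements of $S_m$. The Frobenius character formula then gives (see [21])

$$\partial_{\bar t_{m_1}}\cdots\partial_{\bar t_{m_n}}\log Z=(ia)^m\,c_\sigma .$$

Here $\sigma$ has cycles of lengths $m_j$, and $c_\sigma$ is the contribution to its coefficient in $\prod_jf(\mathcal J_j)$ from words in transpositions that act transitively.

Put $\hbar=-ip/\mu$. By Stirling's formula,

$$f(c)\sim\mu^p\sum_k\hbar^kc^k\Big[\tbinom pk+O(\hbar^2)\Big].$$

By the Riemann–Hurwitz formula, a transitive word with product $\sigma$ has at least $m+n-2$ letters. Hence $c_\sigma\simeq\mu^{pm}\hbar^{m+n-2}Q(p)$, where $Q$ is a polynomial in $p$.

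For integer $p\ge2$, use $\prod_j(1+\hbar\mathcal J_j)=\sum_\pi\hbar^{|\pi|}\pi$, where $|\pi|$ is $m$ minus the number of cycles of $\pi$. It shows that $Q(p)$ counts the transitive $p$-tuples with $\pi_1\cdots\pi_p=\sigma$ and $\sum_i|\pi_i|=m+n-2$. Bousquet-Mélou and Schaeffer [14] proved that this number is

$$p\,\frac{[(p-1)m-1]!}{[(p-1)m-n+2]!}\prod_{j=1}^nm_j\binom{pm_j-1}{m_j}.$$

This expression is rational in $p$ and equals $Q(p)$ at infinitely many integers, so it equals $Q(p)$ identically. Inserting it in (2.7) gives (B.1).

## Appendix C. The Airy limit

Fix $1<p<2$ and set $\lambda_-=0$. Below, $c$ and $c'$ denote positive constants independent of $\mu$. Define

$$\delta=\Big(\frac2{p\mu}\Big)^{1/3},\qquad\Lambda=\mu\delta=\frac2{p\delta^2},\qquad\alpha=p(v-v_{\max})=\frac{(p-1)\xi}\Lambda .$$

This is the scaling in (5.6). Let $h(\xi)=\frac{p-1}\Lambda\sqrt{X/2\pi}\,A(X)$, evaluated at $X=a\zeta$. Changing variables in (5.3) shows that (5.5) equals $\det(1-\mathsf H\mathsf H^\dagger)$, where $\mathsf H$ has kernel $h(\xi+\sigma+\sigma')$ on $L^2(0,\infty)$. The same determinant with ${\rm Ai}$ in place of $h$ is $F_2(\xi)$ [18]. It suffices to prove Hilbert–Schmidt convergence of $\mathsf H$, up to phases.

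Substitute $y=\frac{p\mu}{p-1}e^\theta$ in (5.1). Up to a constant phase,

$$h=\sum_\pm\frac{\mp1}{2\pi\delta}\int_{{\rm Im}\,\theta=\delta}d\theta\;e^{\frac{\alpha+(p+1)\theta}2}\,e^{i\mu\Phi_\pm},\qquad\Phi_\pm=\theta+\frac{\pm pe^\theta+p^{-1}e^{\alpha+p\theta}}{p-1}. \tag{C.1}$$

**A uniform bound.** Let $\xi$ be bounded below. Define $\kappa$ by $e^{(p-1)\kappa}=e^\alpha\sin(p\delta)/(p\delta)$, so that $\kappa=(\xi+O(1))/\Lambda$. Put $\eta={\rm Re}\,\theta+\kappa$. Using $\sin\delta\le\delta$, we find

$$\mu\,{\rm Im}\,\Phi_\pm\ge\Lambda\big[1-e^{-\kappa}+e^{-\kappa}B(\eta)\big],\qquad B(\eta)=1+\frac{e^{p\eta}-pe^\eta}{p-1}. \tag{C.2}$$

The function $B$ obeys $B\ge c\min(\eta^2,1)$ everywhere, and $B\ge ce^{p\eta}$ for $\eta\ge1$. Therefore, for all $L>0$,

$$\int d\eta\;e^{\frac{p+1}2\eta-LB(\eta)}\le c\big(L^{-1/2}+L^{-\frac{p+1}{2p}}\big).$$

The prefactor in the integrand of (C.1) is at most $c\,e^{-\kappa}e^{(p+1)\eta/2}$. Taking $L=\Lambda e^{-\kappa}$, and noting that $\delta^2\Lambda$ is constant, we obtain

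$$|h|\le c\,\exp\Big[-\tfrac{p-1}{2p}\kappa-\Lambda(1-e^{-\kappa})\Big].$$

For $\kappa\le1$ this is at most $ce^{-\xi/2}$. For $\kappa\ge1$ it is at most $ce^{-\Lambda/2-c'\xi/\Lambda}$. In both cases

$$|h(\xi)|\le c\,e^{-c'\sqrt{|\xi|}}, \tag{C.3}$$

uniformly in large $\mu$.

**The pointwise limit.** Now fix $\xi$. By (C.2), the region $|\eta|\ge1$ contributes $O(\delta^{-1}e^{-c\Lambda})$. So does the term with $\Phi_+$, since ${\rm Im}(\Phi_+-\Phi_-)\ge c\delta$ for $|\eta|\le1$.

In the remaining integral set $\theta=\delta(\tau+i)$. By (C.2) the integrand is dominated by a Gaussian in $\tau$, and Taylor expansion gives

$$\mu\Phi_-=\text{const}+\frac\xi{p\delta}+\frac{(\tau+i)^3}3+\xi(\tau+i)+o(1).$$

Hence $h(\xi)\to{\rm Ai}(\xi)$, after a phase linear in $\xi$ is removed. Such a phase multiplies $\mathsf H$ on both sides by unitary operators and does not change the determinant. With (C.3), dominated convergence gives convergence in Hilbert–Schmidt norm. This proves (5.6).
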